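\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{A short proof that linear topologies on $\Z$ are not Mackey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(b_n)$ be a sequence of positive integers such that $b_n\mid b_{n+1}$ and $b_{n+1}/b_n\to\infty$. Au\ss enhofer and de la Barrera Mayoral proved that the characters $k\mapsto k/b_n+\Z$ generate the dual of $\Z$ for the topology of uniform convergence on these characters. They deduced that no non-discrete Hausdorff linear topology on $\Z$ is Mackey.

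We give a short, self-contained proof of both theorems. Instead of expanding a character in digits, we look at one point of a neighborhood of $0$ at which the character is almost maximal.
\end{abstract}

\maketitle

\section{Introduction and Notation}

Among the locally convex topologies on a vector space which have a prescribed dual there is a finest one, the Mackey topology, and a metrizable locally convex space always carries it. Chasco, Mart\'{\i}n Peinador and Tarieladze \cite{CMT} began the corresponding theory for locally quasi-convex groups. We recall the notions involved.

Write $\T=\R/\Z$. For $x\in\R$, both $\|x\|$ and $\|x+\Z\|$ denote the distance from $x$ to $\Z$, and $\T_+=\{t\in\T:\|t\|\le\frac14\}$. For $t\in\T$ and $m\in\N$ we have the standard equivalence
\begin{equation}\label{arc}
t,2t,\dots,mt\in\T_+\quad\Longleftrightarrow\quad \|t\|\le\tfrac1{4m}.
\end{equation}
Indeed, if $\|t\|>\frac1{4m}$, then the least $j$ with $j\|t\|>\frac14$ satisfies $j\le m$ and $j\|t\|\le\frac12$, so $jt\notin\T_+$. The other direction is the triangle inequality. In particular, $\T_+$ contains no non-zero subgroup.

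A \textbf{character} of an abelian topological group $(G,\tau)$ is a homomorphism $G\to\T$. The continuous characters form the \textbf{dual group} $(G,\tau)^\wedge$. We identify a character $\chi$ of $\Z$ with $\chi(1)\in\T$. A subset of $G$ is \textbf{quasi-convex} if it is an intersection of sets $\chi^{-1}(\T_+)$ with $\chi\in(G,\tau)^\wedge$. The topology $\tau$ is \textbf{locally quasi-convex} if $0$ has a neighborhood basis of quasi-convex sets, and \textbf{linear} if $0$ has a neighborhood basis of subgroups. Two group topologies on $G$ are \textbf{compatible} if they have the same continuous characters. A locally quasi-convex topology is \textbf{Mackey} if it is finer than every locally quasi-convex topology compatible with it.

For groups, metrizability does not imply the Mackey property. The first examples are due to Dikranjan, Mart\'{\i}n Peinador and Tarieladze \cite{DMT}. Answering a question of Dikranjan on the $p$-adic topologies, Au\ss enhofer and de la Barrera Mayoral \cite[Theorem 4.6]{AB} showed that no non-discrete Hausdorff linear topology on $\Z$ is Mackey. Such a topology has a neighborhood basis $(b_n\Z)$ with $b_n\mid b_{n+1}$ and $b_{n+1}/b_n\to\infty$. Their main theorem \cite[Theorem 4.4]{AB} says that it is compatible with the strictly finer topology $\tau_\bb$ of uniform convergence on $\{\frac1{b_n}+\Z:n\in\N\}$.

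These results are quoted and applied in \cite{ABDM} and \cite{B16}, and analogues for subgroups of $\T$ are obtained in \cite{B14}. A related duality, between the Pr\"ufer group and a Polish subgroup of the $p$-adic integers, occurs in Gabriyelyan's paper \cite{G10}. The subject is also treated in the thesis \cite{Bth} and the survey \cite{AD}. We have not consulted the full text of these two works, and our point of comparison is the proof in \cite{AB}, the simplest one known to us.

That proof expands $\chi(1)$ in a series $\sum d_n/b_n$ with signed digits, splits every $\chi(b_n)$ into two leading terms and a tail, and estimates these parts. If infinitely many digits are non-zero, it combines suitably many of them into an integer which lies in a given neighborhood of $0$ and is mapped outside $\T_+$.

In this article we prove both theorems in full (Theorems \ref{dual} and \ref{mackey}) without expansions, series, or the construction of such an integer. No result from the literature is used.

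\medskip

The idea is the following. On a small $\tau_\bb$-neighborhood $V$ of $0$, a continuous character is given by a bounded real function $f$ which is additive as long as one stays in $V$. Fix a point $k\in V$ at which $f$ is almost maximal. For large $n$ one can walk from $k$ in both directions, in steps of length $b_n$, over a fixed fraction of $b_{n+1}$ without leaving $V$. Since $f$ has almost no room to grow, $\frac{b_{n+1}}{b_n}f(b_n)$ is small, and hence equal to $f(b_{n+1})$. So $f(b_n)/b_n$ is eventually constant. As $f$ is bounded, the constant is $0$.

The topology $\tau_\bb$, the three preparatory propositions below, and the idea of testing a character on multiples of $b_n$ up to a fixed fraction of $b_{n+1}$ are taken from \cite{AB}. The choice of $k$ imitates the familiar argument that a bounded functional on the Banach space $c_0$ has small norm on the vectors supported far out. The last step is classical in the study of topologically torsion elements of $\T$ (see \cite{Arm}, and compare \cite[Section 4]{B16}). Our contribution is the observation that these two devices replace all the digit estimates.

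\section{Linear topologies on $\Z$ and their characters}

This section collects the two facts about linear topologies that we need.

\begin{definition}[\cite{AB}]
A \textbf{$D$-sequence} is a sequence $\bb=(b_n)_{n\in\N_0}$ such that $b_0=1$ and all ratios
\[
q_n:=\frac{b_{n+1}}{b_n}
\]
are integers $\ge2$. The set of $D$-sequences with $q_n\to\infty$ is denoted by $\mathcal D_\infty$. For a $D$-sequence $\bb$, let $\lambda_\bb$ be the linear topology on $\Z$ with neighborhood basis $(b_n\Z)_{n\in\N_0}$ at $0$.
\end{definition}

\begin{proposition}\label{linear}
Every non-discrete Hausdorff linear topology on $\Z$ equals $\lambda_\bb$ for some $\bb\in\mathcal D_\infty$.
\end{proposition}

\begin{proof}
The open subgroups are non-zero and their intersection is $\{0\}$, so there are infinitely many. List them as $a_0\Z,a_1\Z,\dots$ with $a_n\in\N$. Put $b_0=1$. Given $b_n$, choose $i$ with $a_i\ge(n+2)b_n$ and let $b_{n+1}=\operatorname{lcm}(b_n,a_n,a_i)$. By induction $b_{n+1}\Z$ is open. Moreover $b_{n+1}\Z\subseteq a_n\Z$ and $q_n\ge n+2$.
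\end{proof}

\begin{proposition}\label{lineardual}
Let $\bb$ be a $D$-sequence. A character $\chi$ of $\Z$ is $\lambda_\bb$-continuous if and only if $\chi(b_n)=0$ for some $n$. Thus $(\Z,\lambda_\bb)^\wedge=\langle\{\frac1{b_n}+\Z:n\in\N\}\rangle$.
\end{proposition}

\begin{proof}
If $\chi$ is continuous, then some subgroup $\chi(b_n\Z)$ lies in $\T_+$ and is therefore zero. If $\chi(b_n)=0$, then the kernel of $\chi$ is open.
\end{proof}

\section{The topology of uniform convergence defined by a $D$-sequence}

In this section $\bb$ is an arbitrary $D$-sequence.

\begin{notation}
Let $\xi_n:\Z\to\T$, $k\mapsto\frac k{b_n}+\Z$. The topology $\tau_\bb$ of uniform convergence on $\{\xi_n:n\in\N\}$ is the group topology given by the invariant metric $(k,l)\mapsto\sup_n\|\xi_n(k-l)\|$. The sets
\[
V_\delta=\Big\{k\in\Z:\ \Big\|\frac k{b_n}\Big\|\le\delta\ \text{ for all }n\in\N\Big\},\qquad\delta>0,
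\]
form a neighborhood basis at $0$.
\end{notation}

\begin{proposition}\label{finer}
The topology $\tau_\bb$ is locally quasi-convex and strictly finer than $\lambda_\bb$.
\end{proposition}

\begin{proof}
The characters $\xi_n$ are $\tau_\bb$-continuous. By \eqref{arc}, the set $V_{1/(4m)}$ is the intersection of the sets $(j\xi_n)^{-1}(\T_+)$ with $n\in\N$ and $1\le j\le m$, so it is quasi-convex. For $\delta<1/b_n$ we have $V_\delta\subseteq b_n\Z$, so $\tau_\bb$ is finer than $\lambda_\bb$. A subgroup contained in $V_{1/4}$ is annihilated by every $\xi_n$ and is therefore zero. Hence $V_{1/4}$ is not a $\lambda_\bb$-neighborhood of $0$.
\end{proof}

The computation of the dual uses just one property of the sets $V_\delta$.

\begin{lemma}\label{walk}
Let $k\in V_\delta$, $j\in\Z$ and $n\in\N_0$. If $|k+jb_n|\le\delta b_{n+1}$, then $k+jb_n\in V_\delta$.
\end{lemma}

\begin{proof}
For $i\le n$ we have $b_i\mid b_n$, so $\|(k+jb_n)/b_i\|=\|k/b_i\|\le\delta$. For $i>n$ we have $|k+jb_n|/b_i\le\delta$.
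\end{proof}

\section{The continuous characters of $(\Z,\tau_\bb)$ for $\bb\in\mathcal D_\infty$}

We can now prove the main theorem of \cite{AB}.

\begin{theorem}\label{dual}
If $\bb\in\mathcal D_\infty$, then
\[
(\Z,\tau_\bb)^\wedge=(\Z,\lambda_\bb)^\wedge=\big\langle\big\{\tfrac1{b_n}+\Z:n\in\N\big\}\big\rangle .
\]
\end{theorem}

\begin{proof}
By Propositions \ref{lineardual} and \ref{finer}, it suffices to show that every $\chi\in(\Z,\tau_\bb)^\wedge$ vanishes at some $b_N$. Choose $V=V_\delta$ with $\chi(V)\subseteq\T_+$. For $u\in\Z$ let $f(u)\in(-\frac12,\frac12]$ be the representative of $\chi(u)$. Then
\begin{equation}\label{add}
f(u+v)=f(u)+f(v)\qquad\text{whenever } u,\,v,\,u+v\in V,
\end{equation}
because the two sides differ by an integer of modulus at most $\frac34$. Fix $k\in V$ with
\begin{equation}\label{max}
f(k)>\sup f(V)-\frac\delta4 .
\end{equation}
Since $q_n\to\infty$, there is $N$ such that $|k|+b_n\le\frac\delta2b_{n+1}$ for all $n\ge N$.

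Let $n\ge N$ and $J=\lceil\frac\delta2q_n\rceil$. Then $|k|+Jb_n\le|k|+b_n+\frac\delta2b_{n+1}\le\delta b_{n+1}$. By Lemma \ref{walk}, applied to $0$ and to $k$, the set $V$ contains $b_n$ and all $k+jb_n$ with $|j|\le J$. So repeated use of \eqref{add} gives
\[
f(k\pm Jb_n)=f(k)\pm Jf(b_n).
\]
Both values lie in $f(V)$, so $J|f(b_n)|<\frac\delta4$ by \eqref{max}, and hence $|q_nf(b_n)|<\frac12$. Since $q_nf(b_n)$ represents $q_n\chi(b_n)=\chi(b_{n+1})$, this means that
\[
f(b_{n+1})=q_nf(b_n).
\]
Thus $f(b_n)=\frac{b_n}{b_N}f(b_N)$ for all $n\ge N$. As $f$ is bounded, $f(b_N)=0$, that is, $\chi(b_N)=0$.
\end{proof}

\begin{theorem}\label{mackey}
Every non-discrete Hausdorff linear topology $\lambda$ on $\Z$ is compatible with a strictly finer metrizable locally quasi-convex group topology. Hence $\lambda$ is not Mackey. This applies to the $p$-adic topology for every prime $p$.
\end{theorem}

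\begin{proof}
By Proposition \ref{linear}, $\lambda=\lambda_\bb$ with $\bb\in\mathcal D_\infty$. The metrizable topology $\tau_\bb$ is locally quasi-convex and strictly finer than $\lambda$ by Proposition \ref{finer}. It is compatible with $\lambda$ by Theorem \ref{dual}.
\end{proof}

\section{An Open Question}

A locally quasi-convex group need not admit a finest compatible locally quasi-convex topology \cite{Au,G18}. Theorem \ref{mackey} does not decide whether the groups considered here admit one, and we know of no answer to the following question.

\begin{question}[{\cite[Question 5.1]{AB}}]
Given a $D$-sequence $\bb$, is some Mackey topology on $\Z$ compatible with $\lambda_\bb$?
\end{question}

When the ratios of $\bb$ are prime and bounded, a candidate is studied in \cite{B16}: the supremum of the topologies $\tau_{\mathbf c}$, where $\mathbf c\in\mathcal D_\infty$ runs through the subsequences of $\bb$.

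\end{document}
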